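\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{strongconj}{Strong edge coloring conjecture}

\newcommand{\sci}{\chi_s'}
\newcommand{\cA}{\mathcal A}
\newcommand{\bE}{\mathbb E}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}

\title{A bound for the strong chromatic index\\ at every maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $\sci(G)\le\frac54\Delta^2+11\Delta$ and $\sci(G)\le\frac32\Delta^2$ for every graph $G$, whatever its maximum degree $\Delta$. The coefficient $\frac54$ is optimal. The Erd\H os--Ne\v set\v ril conjecture was recently confirmed for $\Delta\ge1275$, but below this threshold the best general bound was about $1.8\Delta^2$. Our main tool is a coloring lemma for arbitrary graphs whose only structural hypothesis is a bound on the weight of cliques.
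\end{abstract}

\section{Introduction}

The strong chromatic index is now understood for very large and for very small maximum degree, but much less so in between. Two edges of a graph $G$ \emph{conflict} if they share an endvertex or are joined by a third edge. The \emph{strong chromatic index} $\sci(G)$ is the least number of colors in an edge coloring that gives distinct colors to conflicting edges. A greedy coloring needs at most $2\Delta^2-2\Delta+1$ colors, where $\Delta$ is the maximum degree. Erd\H os and Ne\v set\v ril (see~\cite{FGST}) proposed that blow-ups of the $5$-cycle are the worst case.

\begin{strongconj}
$\sci(G)\le\Delta^2+\lfloor\Delta/2\rfloor^2$ for every graph $G$ of maximum degree $\Delta$.
\end{strongconj}

For sufficiently large $\Delta$, Molloy and Reed~\cite{MR} brought the coefficient of $\Delta^2$ below $2$, and Bruhn and Joos~\cite{BJ} lowered it to $1.93$. Later steps include $1.835$ in~\cite{BPP}, $1.772$ in~\cite{HJK}, $1.73$ in~\cite{DHJKV} and $1.3332$ in~\cite{W1}. Very recently, Cheng and Wang~\cite{CW} proved the conjecture for all $\Delta\ge1275$.

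At the other end, the conjecture is known for $\Delta\le3$, see~\cite{And,HQT}, and for $\Delta=4$, see~\cite{LWS} and the work of Wu and Peng cited there. For $\Delta=5$ and $\Delta=6$ the best bounds were $37$ and $57$, due to Zang~\cite{Zang} and Wang~\cite{W2}. For the remaining degrees, the best general bound we know of is about $1.8\Delta^2$. It results from combining the coloring theorems of Murff and Arsiwalla~\cite{MA}, or of Liu, Wang and Shao~\cite{LWS}, with the theorem of Lu, Qiao, Ying and Song~\cite{LQYS} that at most $\frac54\Delta^2$ edges can conflict pairwise.

We obtain the conjectured leading term with no hypothesis on the degree.

\begin{theorem}\label{thm:main}
Every graph $G$ of maximum degree $\Delta$ satisfies
\[
\sci(G)\le\tfrac54\Delta^2+11\Delta.
\]
\end{theorem}

For small degrees a second bound is better. It shows that the theorem of Bruhn and Joos holds for all graphs, and with $1.5$ in place of $1.93$.

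\begin{theorem}\label{thm:threehalves}
Every graph $G$ of maximum degree $\Delta$ satisfies $\sci(G)\le\frac32\Delta^2$. Moreover, $\sci(G)\le35$ if $\Delta=5$, and $\sci(G)\le51$ if $\Delta=6$.
\end{theorem}

To our knowledge, these theorems improve the best known bound for every $\Delta$ with $5\le\Delta\le1270$. They do not settle the conjecture, which remains open for $5\le\Delta\le1274$.

Our proofs owe much to Cheng and Wang. We use their method of counting color transfers, and we quote a computer-assisted inequality of theirs (Theorem~\ref{thm:CW}). Section~\ref{sec:outline} explains what is new. Our own arguments need no computer.

All graphs are finite and simple. For a function $\varphi$ on vertices and a vertex set $X$, we write $\varphi(X)=\sum_{v\in X}\varphi(v)$.

\section{Outline and proofs of Theorems~\ref{thm:main} and~\ref{thm:threehalves}}\label{sec:outline}

Let $L^2(G)$ be the graph on $E(G)$ in which conflicting edges are adjacent, so that $\sci(G)=\chi(L^2(G))$. Its cliques are the \emph{strong cliques} of $G$. For an edge $e$, let $d(e)$ be its degree in $L^2(G)$, and put
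\[
w(e)=\tfrac52\Delta^2-1-d(e).
\]
Since $d(e)\le2\Delta^2-2\Delta$, we have $w(e)\ge\frac12\Delta^2+2\Delta-1$.

We separate the problem into a statement about $L^2(G)$ and a coloring lemma for general graphs. The first bounds the weight of a strong clique.

\begin{lemma}\label{lem:clique}
Let $G$ be a $\Delta$-regular graph, and let $S$ be a strong clique with $d(e)\ge\frac54\Delta^2$ for all $e\in S$. Then
\[
\sum_{e\in S}\frac1{w(e)}\le1.0016.
\]
\end{lemma}

The second turns such a bound into a coloring.

\begin{lemma}\label{lem:coloring}
Let $H$ be a graph of maximum degree at most $D$, where $D\ge2000$. Let $\kappa,k,t$ be positive integers, let $U>0$ and $3\le\lambda\le4$, and let $0<\eps\le(\lambda-\frac34)/15$. Suppose that $\varphi:V(H)\to[1/U,\lambda/D]$ satisfies
\begin{enumerate}[\rm(i)]
\item $1/\varphi(v)\le2\kappa-k-d_H(v)$ for every vertex $v$; and
\item $\varphi(Q)\le1-\eps$ for every clique $Q$.
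\end{enumerate}
For $i\ge1$ put
\[
M_i=\frac{\lambda-\frac34}{\eps}+\frac{\eps U}{(1-\eps)^{-i}-1},
\qquad\text{and put}\qquad \mu=\lambda(M_k+2).
\]
If
\begin{equation}\label{eq:t}
t\ge\frac{\mu}{\ln2}+k\log_2\lambda+\log_2(4D^2),
\end{equation}
then $\chi(H)\le\kappa+t$.
\end{lemma}

For the smallest degrees we combine Lemma~\ref{lem:clique} with a criterion from~\cite{LWS} instead.

\begin{lemma}\label{lem:small}
Let $G$ be $\Delta$-regular with $\Delta\ge4$, and let $n$ be an integer with
\begin{equation}\label{eq:small}
\lfloor 3n/2\rfloor\ge2\Delta^2-2\Delta+0.551\left(\tfrac12\Delta^2+2\Delta-1\right).
\end{equation}
Then $\sci(G)\le n$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:threehalves}]
For $\Delta\le3$ the greedy bound suffices, and for $\Delta\ge1275$ we use~\cite[Theorem~1.2]{CW}. Every graph of maximum degree $\Delta$ is a subgraph of a $\Delta$-regular graph, so we may assume that $G$ is regular. For $\Delta\le42$ we only need to prove Theorem~\ref{thm:threehalves}, as then $\frac32\Delta^2\le\frac54\Delta^2+11\Delta$.

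\smallskip\noindent\emph{The range $4\le\Delta\le34$.}
Let $n=\lfloor\frac32\Delta^2\rfloor$. Then $\lfloor3n/2\rfloor\ge(9\Delta^2-5)/4$, so~\eqref{eq:small} follows from $0.0255\Delta^2-0.898\Delta+0.699\le0$, which holds in this range. Inequality~\eqref{eq:small} also holds for $(\Delta,n)=(5,35)$ and $(\Delta,n)=(6,51)$.

\smallskip
In the other two ranges we apply Lemma~\ref{lem:coloring} with $D=2\Delta^2-2\Delta$, and we will have $n:=\kappa+t\ge\frac54\Delta^2$. Let $H$ be the subgraph of $L^2(G)$ induced by the edges with $d(e)\ge n$. Any $n$-coloring of $H$ extends greedily to $L^2(G)$. We set $\varphi(e)=1/(w(e)+g)$ for a suitable $g>0$. Then~(i) holds provided that
\begin{equation}\label{eq:g}
2\kappa-k\ge\tfrac52\Delta^2-1+g.
\end{equation}
If $w(e)\le W$ throughout $H$, then Lemma~\ref{lem:clique} shows that every clique $Q$ of $H$ satisfies
\begin{equation}\label{eq:W}
\varphi(Q)\le1.0016\,\frac{W}{W+g}.
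\end{equation}

\smallskip\noindent\emph{The range $35\le\Delta\le42$.}
Take
\[
k=30,\quad t=160,\quad\kappa=\lfloor\tfrac32\Delta^2\rfloor-160,\quad g=\tfrac12\Delta^2-350,
\]
and $\lambda=3$, $\eps=0.15$, $U=2300$. Then~\eqref{eq:g} holds and we may take $W=\Delta^2$. We have
\[
D/3\le\Delta^2-350\le w(e)+g\le\tfrac32\Delta^2-350\le U,
\]
and~\eqref{eq:W} gives $\varphi(Q)<0.83$. Finally, $M_k<17.66$ and $\mu<59$, so the right side of~\eqref{eq:t} is less than $85.2+47.6+25.6<t$. Hence $\sci(G)\le\lfloor\frac32\Delta^2\rfloor$.

\smallskip\noindent\emph{The range $43\le\Delta\le1274$.}
Take
\[
k=\lceil0.7\Delta\rceil,\quad t=\lceil4.35\Delta\rceil+60,\quad\kappa=\lceil1.251\Delta^2+4.85\Delta\rceil,
\]
and $g=0.002\Delta^2+9\Delta$, $\lambda=4$, $\eps=7.2/\Delta$, $U=1.251\Delta^2$. Again~\eqref{eq:g} holds, and we may take $W=1.249\Delta^2-9\Delta$. Then $D/4\le w(e)+g\le W+g=U$, and~\eqref{eq:W} gives $\varphi(Q)\le1-\eps$. As $(1-\eps)^{-k}\ge e^{5.04}>154.4$, we have $M_k\le0.5102\Delta$ and $\mu\le2.041\Delta+8$. The right side of~\eqref{eq:t} is therefore at most
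\[
(2.945\Delta+11.6)+(1.4\Delta+2)+45.3\le t.
\]
Consequently
\[
\sci(G)\le1.251\Delta^2+9.2\Delta+62.
\]
In this range, that is at most $\frac54\Delta^2+11\Delta$ and at most $\frac32\Delta^2$.
\end{proof}

Let us compare this with~\cite{CW}. From there we take the weights $1/w(e)$, the counting of transfers in both directions while more and more color classes are fixed, the reweighting by numbers of recipients, and the final step in the style of the lopsided local lemma. In~\cite{CW} the count leads to sets of edges that are only close to strong cliques. Their non-conflicting pairs cause errors that are absorbed because $\Delta$ is large.

Our count treats all vertices of one color together (Lemma~\ref{lem:frames}), and as a result involves only true cliques. The weight of a true strong clique is invariant under blow-ups. So an estimate for large degree applies to every degree.

\section{The weight of a strong clique}\label{sec:clique}

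Let $S$ be a non-empty strong clique in a $\Delta$-regular graph. Denote by $\mathcal C$ the set of sequences $C=(x_0,\dots,x_4)$ that form an induced $5$-cycle with all five edges in $S$. Indices are taken modulo $5$. Given $C$, let $X_i$ consist of the vertices whose only neighbors on $C$ are $x_{i-1}$ and $x_{i+1}$, and whose edges to these two vertices lie in $S$. The sets $X_i$ are disjoint, and $x_i\in X_i$. Put $X(C)=X_0\cup\dots\cup X_4$, and
\[
\sigma=\frac{|S|}{\Delta^2},\qquad q=\sum_{e\in S}\frac1{w(e)},\qquad
\Theta=\frac1{2|S|\Delta^3}\sum_{C\in\mathcal C}\left(\frac{|X(C)|}{\Delta}-2.415\right).
\]

\begin{theorem}[Cheng and Wang {\cite[(3.1) and Lemma~3.1]{CW}}]\label{thm:CW}
Suppose that $\Delta\ge1275$ and that $d(e)\ge\frac54\Delta^2$ for all $e\in S$. If $0.49\le\sigma\le1.14$, then $q<1$. Furthermore,
\[
\frac{(0.55+0.56\sigma)^2}{2\sigma}\,(q-1)\le
\begin{cases}
-0.0025+0.12\,\Theta&\text{if }1.14\le\sigma\le1.2,\\
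-0.0036+0.43\,\Theta&\text{if }1.2\le\sigma\le1.25.
\end{cases}
\]
\end{theorem}

In the notation of~\cite{CW}, this is the case $Z=0$, with $p=\sigma$, $Q^*(S)\ge Q=q$ and $R-2.415P=\Theta$, after discarding non-positive terms on the right of their~(3.2). The estimate appears there within a proof by contradiction, for subsets of a critical edge set. It is a local inequality, proved by certificates on at most six vertices. We have kept as hypotheses the local assumptions in force there: regularity and the lower bounds on $\Delta$ and $d(e)$.

\begin{proof}[Proof of Lemma~\ref{lem:clique}]
Replace each vertex of $G$ by a stable set of size $a$ and each edge by a complete bipartite graph. Replace $S$ by the set of all edges arising from it, which is again a strong clique. This multiplies $\Delta$ by $a$, and it multiplies $|S|$, $d(e)+1$ and $w(e)$ by $a^2$. So $q$ is unchanged and the hypothesis is preserved, and we may assume $\Delta\ge1275$.

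By~\cite{LQYS}, we have $\sigma\le1.25$. If $\sigma<0.49$, then $q\le2\sigma<1$. It remains to consider $\sigma\ge1.14$, and we claim that
\begin{equation}\label{eq:Theta}
\Theta\le0.01063.
\end{equation}

There are $2|S|$ choices for the pair $(x_0,x_1)$, and we bound the contribution of each. Among the members of $\mathcal C$ that begin with $x_0,x_1$, let $C$ maximize $|X(C)|$, and write $|X(C)|=(2+y)\Delta$. If $y\le0.415$, the contribution is not positive, so assume $y>0.415$. As $X_{i-1}\cup X_{i+1}\subseteq N(x_i)$, we have $|X_{i-1}|+|X_{i+1}|\le\Delta$ for all $i$. This implies $y\le\frac12$, and $|X_i|\ge y\Delta$ for all $i$.

For $u\in X_i$ and $v\in X_{i+1}$, the edges $ux_{i-1}$ and $vx_{i+2}$ are disjoint members of $S$, and $uv$ is the only edge that could join them. Thus $X_i$ is complete to $X_{i+1}$. The set $V=N(x_0)\cup N(x_1)$ contains $X_4,X_0,X_1,X_2$, and therefore spans at least $3y^2\Delta^2$ edges. Hence at most $(2-6y^2)\Delta^2$ edges leave $V$.

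In any member $(x_0,x_1,z_2,z_3,z_4)$ of $\mathcal C$, we have $z_3\notin V$, while $z_2\in V\sm N(x_0)$ and $z_4\in V\cap N(x_0)$. If $z_3$ has $j$ neighbors in $V$, there are at most $j^2/4\le j\Delta/4$ choices for $(z_2,z_4)$. So at most $\frac12(1-3y^2)\Delta^3$ members of $\mathcal C$ begin with $x_0,x_1$. With $s=\frac12-y$, their contribution to the sum defining $\Theta$, divided by $\Delta^3$, is at most
\begin{align*}
\tfrac12(1-3y^2)(y-0.415)&\le(0.125+1.5s)(0.085-s)\\
&=0.010625+0.0025s-1.5s^2<0.01063.
\end{align*}
This proves~\eqref{eq:Theta}.

Theorem~\ref{thm:CW} now gives $q<1$ for $\sigma\le1.2$. For $1.2\le\sigma\le1.25$ we have $2\sigma/(0.55+0.56\sigma)^2<1.61$, and so $q-1\le1.61\cdot0.000971<0.0016$.
\end{proof}

\section{Small maximum degree}

\begin{theorem}[Liu, Wang and Shao {\cite[Theorem~1]{LWS}}]\label{thm:LWS}
Let $r\ge6$ be an integer, and let $H$ be a graph of maximum degree at most $3r-6$. If $\sum_{v\in Q}1/(3r-d_H(v))\le\frac{20}{11}$ for every clique $Q$ all of whose vertices have degree at least $2r$, then $\chi(H)\le2r$.
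\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Inequality~\eqref{eq:small} implies $n\ge\frac54\Delta^2\ge20$. Let $r=\lfloor n/2\rfloor$. If $n$ is even, let $H=L^2(G)$. If $n$ is odd, obtain $H$ from $L^2(G)$ by deleting a maximal stable set, which lowers every remaining degree. In both cases it suffices to show $\chi(H)\le2r$.

Every $e\in V(H)$ satisfies
\[
3r-d_H(e)\ge\lfloor3n/2\rfloor-d(e)\ge0.551\,w(e)>6,
\]
where the second inequality uses~\eqref{eq:small} and $d(e)\le2\Delta^2-2\Delta$. Moreover, $d_H(e)\ge2r$ implies $d(e)\ge n$. By Lemma~\ref{lem:clique}, the sums in Theorem~\ref{thm:LWS} are thus at most $1.0016/0.551<\frac{20}{11}$.
\end{proof}

\section{The coloring procedure}\label{sec:procedure}

From now on we use the notation and hypotheses of Lemma~\ref{lem:coloring}. We color as many vertices as possible with $\kappa$ colors, in such a way that no vertex has $t$ uncolored neighbors. The other $t$ colors then complete the coloring.

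Let $F$ be an induced subgraph of $H$. A proper partial coloring of $F$ with colors $1,\dots,\kappa$ is \emph{optimal} if it colors as many vertices as possible. Let $\Omega(F)$ be the set of optimal colorings. The uncolored vertices of $f\in\Omega(F)$ are its \emph{holes}, and $Z_f\subseteq V(F)$ is the set of holes.

A set $Z$ \emph{overloads} $v\in V(H)$ if $|N_H(v)\cap Z|\ge t$. For $I\subseteq V(H)$, let $\Omega_I(F)$ consist of those $f\in\Omega(F)$ for which $Z_f$ overloads no vertex of $I$. Call a hole $h$ of $f$ \emph{decisive for $I$} if $Z_f$ overloads some vertex of $I$ but $Z_f-h$ does not.

The following estimate is proved in Section~\ref{sec:transfers}.

\begin{lemma}\label{lem:holes}
Let $F$ be an induced subgraph of $H$, and let $I\subseteq V(H)$. Suppose that each vertex is a decisive hole for $I$ in at most $b$ members of $\Omega(F)$. Then every $z\in V(H)$ satisfies
\[
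\sum_{f\in\Omega_I(F)}|N_H(z)\cap Z_f|\le\lambda(M_k+1)\,|\Omega_I(F)|+\lambda^{k+1}Db.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:coloring}]
Put $p=1/(2D^2\lambda^k)$. We show by induction on $|I|$ that
\begin{equation}\label{eq:lll}
|\Omega_I(F)\sm\Omega_{I\cup\{z\}}(F)|\le p\,|\Omega_I(F)|
\quad\text{for all $F$, $I$ and $z$.}
\end{equation}
This implies $\Omega_{V(H)}(H)\neq\emptyset$. The holes of a coloring in this set induce a graph of maximum degree less than $t$, and the lemma follows.

Fix $I$ and $z$, and assume~\eqref{eq:lll} for all smaller sets. Adding vertices one at a time and using $(1-p)^{D^2}\ge\frac12$, we obtain for every $F$ that
\begin{equation}\label{eq:restore}
|\Omega_{I''}(F)|\le2|\Omega_{I'}(F)|\quad\text{whenever $I''\subseteq I'\subseteq I$ and $|I'\sm I''|\le D^2$.}
\end{equation}

Let $I'$ be the set of vertices in $I$ that have no common neighbor with $z$, so that $|I\sm I'|\le D^2$. If $h$ is a decisive hole of $f$ for $I'$, then $f\in\Omega_{I'\sm N_H(h)}(F)$, and $Z_f$ overloads a vertex of $I'\cap N_H(h)$. In particular, $I'\sm N_H(h)$ is then smaller than $I$. By induction and~\eqref{eq:restore}, there are at most $2Dp\,|\Omega_{I'}(F)|$ such $f$. Lemma~\ref{lem:holes} now yields
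\begin{equation}\label{eq:mean}
\sum_{f\in\Omega_{I'}(F)}|N_H(z)\cap Z_f|\le\mu\,|\Omega_{I'}(F)|\quad\text{for every $F$.}
\end{equation}

Choose $f\in\Omega_{I'}(F)$ uniformly at random, and let $X=|N_H(z)\cap Z_f|$. Consider a set $W\subseteq N_H(z)$ that lies in $Z_f$ with positive probability. The optimal colorings of $F$ that leave $W$ uncolored are precisely the optimal colorings of $F-W$, and no vertex of $I'$ has a neighbor in $W$. Conditioned on $W\subseteq Z_f$, the coloring $f$ is thus uniform in $\Omega_{I'}(F-W)$. By~\eqref{eq:mean} for $F-W$, the conditional expectation of $X-|W|$ is at most $\mu$.

Summing over all $W$ of size $r$ gives $(r+1)\bE\binom X{r+1}\le\mu\,\bE\binom Xr$. Hence $\bE[2^X]\le e^\mu$. By Markov's inequality and~\eqref{eq:t}, the probability that $X\ge t$ is at most $e^\mu2^{-t}\le p/2$. Together with~\eqref{eq:restore}, this proves~\eqref{eq:lll}.
\end{proof}

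\section{Where colors are still lost}

The linear term in Theorem~\ref{thm:main} has three sources. The first is the constant in Lemma~\ref{lem:clique}, which costs $0.001\Delta^2<1.3\Delta$ colors. It cannot be lowered below $1$, since the edge set of a balanced blow-up of the $5$-cycle has weight exactly $1$. The second is the surplus of $4.85\Delta$ colors in $\kappa$, which keeps the holes sparse. The third is the reserve of about $4.35\Delta$ colors for the holes.

The last two can certainly be trimmed, but removing them seems to need a new idea. A lossless coloring lemma would say that $\chi(H)\le\kappa$ whenever the weights $1/(2\kappa-1-d_H(v))$ are positive and sum to at most $1$ on every clique. That statement contains Reed's conjecture $\chi\le\lceil(\Delta+1+\omega)/2\rceil$.

\section{Counting transfers}\label{sec:transfers}

It remains to prove Lemma~\ref{lem:holes}. Fix $F$ and $I$, and write $\Omega=\Omega(F)$. Neighborhoods are taken in $F$ unless indicated otherwise.

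Let $y$ be a colored vertex of $f\in\Omega$, with color class $C$. Denote by $P_y$ the set of vertices whose only neighbor in $C$ is $y$. This set depends only on $y$ and $C$. The holes in $P_y$ are the \emph{recipients} of $y$.

A \emph{transfer} gives the color of $y$ to a recipient $h$ and uncolors $y$. The new coloring $f'$ is optimal, and in it $y$ is a recipient of $h$. So the transfer can be undone, and
\begin{equation}\label{eq:invariant}
Z_f-h=Z_{f'}-y.
\end{equation}
By optimality, a hole $h$ sees all $\kappa$ colors on its neighbors. At least $2\kappa-d_H(h)$ colors occur there exactly once. By hypothesis~(i),
\begin{equation}\label{eq:many}
\text{at least $k+1/\varphi(h)$ different colors can be transferred to $h$.}
\end{equation}

A \emph{frame of depth $j$} is a pair $(\cA,P)$ of the following kind. The set $\cA$ consists of all colorings in $\Omega$ in which $j$ given colors, the \emph{fixed} colors, have given color classes. The set $P\subseteq V(F)$ has the property that $P\cap Z_f$ is a clique for every $f\in\cA$. If $\cA$ is defined by a single color class and $y$ lies in this class, then $(\cA,P_y)$ is a frame of depth $1$. Indeed, two non-adjacent recipients could both take over the color of $y$, contrary to optimality.

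\begin{lemma}\label{lem:frames}
Let $(\cA,P)$ be a frame of depth $j$, and let $a$ be a color that is not fixed. Let $\cA'$ consist of the colorings in $\cA$ in which $a$ has a given class $C$. Then $(\cA',\bigcup_{y\in Y}P_y)$ is a frame of depth $j+1$ for every $Y\subseteq C\cap P$.
\end{lemma}

\begin{proof}
Suppose that $h\in P_y$ and $h'\in P_{y'}$ are distinct non-adjacent holes of some $f\in\cA'$, where $y,y'\in Y$. As we have just seen, $y\ne y'$. Give color $a$ to $h$ and $h'$, and uncolor $y$ and $y'$. The result is a coloring in $\cA$ with the two non-adjacent holes $y,y'\in P$, a contradiction.
\end{proof}

Given a frame $(\cA,P)$ and $f\in\cA$, call a vertex \emph{active} if it lies in $P$ and has a color that is not fixed. An active vertex is \emph{poor} if it has exactly one recipient, and \emph{rich} if it has at least two. Let $B_f$ be the set of poor vertices. For each color that occurs on a rich vertex, choose one such vertex of maximum weight $\varphi$. Let $S_f$ be the set of chosen vertices.

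\begin{lemma}\label{lem:pointwise}
For every frame $(\cA,P)$, every $f\in\cA$ and every $M\ge15$,
\[
(M+1)\varphi(S_f)+\varphi(B_f)\le M\left(1-\eps-\frac{|P\cap Z_f|}{U}\right)+\lambda+\frac1{20}.
\]
\end{lemma}

\begin{proof}
Write $S=S_f$ and $B=B_f$. We use two observations.
\begin{enumerate}[\rm(a)]
\item Two active vertices of different colors are adjacent if we can select distinct recipients for them. Indeed, the two transfers make both of them holes in $P$, in a coloring that still lies in $\cA$.
\item An active vertex $y$ with a recipient is adjacent to every hole $h\in P$. This is clear if $h$ is a recipient of $y$. Otherwise, a transfer from $y$ makes $y$ a hole and leaves $h$ a hole.
\end{enumerate}
Thus $S\cup(P\cap Z_f)$ is a clique, and hypothesis~(ii) gives
\[
\varphi(S)\le1-\eps-|P\cap Z_f|/U.
\]
So we are done whenever $\varphi(S\cup B)\le\lambda+\frac1{20}$.

If $P$ contains a hole, then $|S\cup B|\le D$ by~(b), and $\varphi(S\cup B)\le\lambda$. Next, suppose that $s:=|S|\ge81$. By~(a), each vertex of $S\cup B$ has at least $s-1$ neighbors in $S$. Then $|S\cup B|\le Ds/(s-1)$, and $\varphi(S\cup B)\le\frac{81}{80}\lambda\le\lambda+\frac1{20}$.

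Finally, suppose that $P$ contains no hole and that $|S|\le80$. Then $\varphi(S)\le320/D\le0.16$. We claim that $|B|\le3D$. Take $y\in B$, with recipient $h$. At most $D$ vertices of $B$ have recipient $h$. Those with a different recipient and a different color are adjacent to $y$, by~(a). The remaining ones have the color of $y$. Their recipients are distinct, and are adjacent to $h$ by Lemma~\ref{lem:frames}. This proves the claim. As $M\ge15$, $\lambda\le4$ and $\eps<0.22$, we conclude that
\[
(M+1)\varphi(S)+\varphi(B)\le0.16(M+1)+3\lambda\le M(1-\eps)+\lambda.\qedhere
\]
\end{proof}

For $Z\subseteq V(F)$, let $\iota(Z)=1$ if $Z$ overloads no vertex of $I$, and let $\iota(Z)=0$ otherwise. Put $\beta(f,h)=\iota(Z_f-h)-\iota(Z_f)$. This is $1$ if $h$ is a decisive hole of $f$, and $0$ otherwise.

A \emph{test function} is a product $\Gamma=\iota\gamma$, where $\gamma$ maps the subsets of $V(F)$ to $[0,1]$ and is non-decreasing under inclusion. Every test function satisfies
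\begin{equation}\label{eq:mono}
\Gamma(Z_f-h)\le\Gamma(Z_f)+\beta(f,h).
\end{equation}
To collect the errors caused by decisive holes, define $e_1=\beta$ and
\[
e_{i+1}(f,y)=\beta(f,y)+\varphi(y)\sum_{h\in N(y)}\bigl(e_i(f,h)+\beta(f,h)\bigr).
\]

\begin{lemma}\label{lem:induction}
Let $1\le i\le k$, let $(\cA,P)$ be a frame of depth at most $k+1-i$, and let $\Gamma$ be a test function. Then
\[
\sum_{f\in\cA}\ \sum_{h\in P\cap Z_f}\Gamma(Z_f-h)\le\left(M_i+\tfrac45\right)\sum_{f\in\cA}\Gamma(Z_f)+\sum_{f\in\cA}\sum_{h\in P}e_i(f,h).
\]
\end{lemma}

\begin{proof}
Denote the left side by $T$, and put $N=\sum_{f\in\cA}\Gamma(Z_f)$. By~\eqref{eq:mono},
\begin{equation}\label{eq:crude}
T\le\sum_{f\in\cA}|P\cap Z_f|\,\Gamma(Z_f)+\sum_{f\in\cA}\sum_{h\in P}\beta(f,h).
\end{equation}
As $P\cap Z_f$ is a clique, it has at most $(1-\eps)U\le M_1$ vertices. This settles the case $i=1$.

Now assume the statement for some $i<k$, and let $(\cA,P)$ have depth at most $k-i$. Write $M=M_i$, and note that $M\ge15$.

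Consider the transfers that start from some $f\in\cA$ and give a non-fixed color to a hole $h\in P$. Assign weight $\varphi(h)\Gamma(Z_f-h)$ to each of them. By~\eqref{eq:many}, the total weight is at least $T$. Each such transfer ends in a coloring in $\cA$ in which $h$ is active, and it is determined by that coloring, by $h$ and by a recipient of $h$. With~\eqref{eq:invariant} we obtain
\begin{equation}\label{eq:reverse}
T\le\sum_{f\in\cA}\ \sum_{y\text{ active}}\varphi(y)\sum_{h\in P_y\cap Z_f}\Gamma(Z_f-h).
\end{equation}

We split this sum by color and by weight. For a non-fixed color $a$ and a real $\tau>0$, let $Y$ be the set of vertices $y\in P$ of color $a$ with $\varphi(y)>\tau$. Let $P'=\bigcup_{y\in Y}P_y$, which is a disjoint union. The right side of~\eqref{eq:reverse} equals
\begin{equation}\label{eq:layers}
\sum_a\int_0^\infty\ \sum_{f\in\cA}\ \sum_{h\in P'\cap Z_f}\Gamma(Z_f-h)\,d\tau.
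\end{equation}

Fix $a$ and $\tau$, and let $\cA'$ consist of the colorings in $\cA$ in which $a$ has a given class. On $\cA'$ the sets $Y$ and $P_y$, for $y\in Y$, do not vary. By Lemma~\ref{lem:frames}, $(\cA',P')$ is a frame. Define
\[
\rho(Z)=\sum_{y\in Y}\max\{|P_y\cap Z|-1,\,0\},
\]
and write $\Gamma=\Gamma(1-2^{-\rho})+\Gamma2^{-\rho}$. The first summand is a test function, and we apply the induction hypothesis to it.

For the second summand, put $r=\rho(Z_f)$. The rich vertices in $Y$ have at most $2r$ recipients in total, and deleting one of these lowers $\rho$ by $1$. So~\eqref{eq:mono} gives
\[
\sum_{h\in P'\cap Z_f}\Gamma(Z_f-h)2^{-\rho(Z_f-h)}\le\Gamma(Z_f)\left(4r2^{-r}+|Y\cap B_f|\right)+\sum_{h\in P'}\beta(f,h).
\]
The expression $(M+\frac45)(1-2^{-r})+4r2^{-r}$ vanishes for $r=0$. It is at most $M+1$ for all $r$, because $(4r-15.8)2^{-r}\le\frac15$. Moreover, $r\ge1$ exactly when $Y$ contains a rich vertex, that is, when $|Y\cap S_f|=1$. Adding the two estimates, we find that $\sum_{f\in\cA'}\sum_{h\in P'\cap Z_f}\Gamma(Z_f-h)$ is at most
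\[
\sum_{f\in\cA'}\Bigl(\Gamma(Z_f)\bigl((M+1)|Y\cap S_f|+|Y\cap B_f|\bigr)+\sum_{h\in P'}\bigl(e_i(f,h)+\beta(f,h)\bigr)\Bigr).
\]

Sum this over all classes of $a$ and insert it into~\eqref{eq:layers}. The result is
\[
T\le\sum_{f\in\cA}\Gamma(Z_f)\bigl((M+1)\varphi(S_f)+\varphi(B_f)\bigr)+\sum_{f\in\cA}\sum_{y\in P}\bigl(e_{i+1}(f,y)-\beta(f,y)\bigr).
\]
We apply Lemma~\ref{lem:pointwise}, and we use~\eqref{eq:crude} for the term involving $|P\cap Z_f|$. This gives
\[
\left(1+\frac MU\right)T\le\left(M(1-\eps)+\lambda+\frac1{20}\right)N+\left(1+\frac MU\right)\sum_{f\in\cA}\sum_{y\in P}e_{i+1}(f,y).
\]

It remains to compare constants. Write $M_i=\alpha+x_i$ with $\alpha=(\lambda-\frac34)/\eps$. The definition of $M_i$ gives $(1-\eps)x_i/(1+x_i/U)=x_{i+1}$. Therefore
\[
\frac{M(1-\eps)+\lambda+\frac1{20}}{1+M/U}\le(1-\eps)\alpha+x_{i+1}+\lambda+\frac1{20}=M_{i+1}+\frac45.\qedhere
\]
\end{proof}

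\begin{proof}[Proof of Lemma~\ref{lem:holes}]
By assumption, $\sum_{f\in\Omega}\beta(f,h)\le b$ for every $h$. Since $\varphi(y)|N(y)|\le\lambda$ and $\lambda\ge3$, induction on $i$ gives
\[
\sum_{f\in\Omega}e_i(f,h)\le(\lambda^i-2)b.
\]

Fix $y\in V(F)$, and count the transfers to $y$ as in~\eqref{eq:reverse}. As $\iota(Z_f)\le\iota(Z_f-y)$, the number of $f\in\Omega_I(F)$ in which $y$ is a hole is at most
\[
\varphi(y)\sum_{f\in\Omega:\ y\notin Z_f}\ \sum_{h\in P_y\cap Z_f}\iota(Z_f-h).
\]
Group the colorings in this sum by the color and the color class of $y$. Each group forms a frame of depth $1$ together with $P_y$. By Lemma~\ref{lem:induction} with $i=k$ and $\Gamma=\iota$, the last expression is at most
\[
\frac\lambda D\Bigl((M_k+1)|\Omega_I(F)|+D\lambda^kb\Bigr).
\]
Summing over the at most $D$ vertices $y\in N_H(z)\cap V(F)$ completes the proof.
\end{proof}

\end{document}
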